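\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PT}{\operatorname{PT-rank}}
\newcommand{\SoS}{\operatorname{SoS}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\size}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}

\title{Multiquadratic Sum-of-Squares Lower Bounds\\ Imply Exponential Circuit Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossman and Zhu introduced the \emph{partial transpose rank} (PT-rank) of an $n^d\times n^d$ matrix, which generalizes the sum-of-squares complexity of $d$-multiquadratic polynomials. They showed that PT-rank $n^{d-o(\log d)}$ forces an associated polynomial to have set-multilinear formula size $n^{\Omega(\log d)}$.
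We show that PT-rank $n^{\Omega(d)}$ already forces the same polynomial to have \emph{general circuit} size $n^{\Omega(d)}$, over every field and with no restriction on $d$.
An explicit matrix of PT-rank $n^{\eps d}$, even for one large constant $d$, would give an exponential lower bound for commutative circuits. So would an explicit biquadratic polynomial that needs $n^{1.71}$ squares.

For a second polynomial with the same coefficients, we show that a circuit of size $s$ implies PT-rank $2^{O(\sqrt{d\log n\log s}+d)}$. In characteristic zero and in the range of $d$ considered by Rossman and Zhu, this is optimal up to the constant in the exponent, from polynomial size to maximal size.
\end{abstract}

\tableofcontents

\section{Introduction}

A recurring strategy in algebraic complexity is to reduce circuit lower bounds to lower bounds on a rank-like quantity. Until recently, the aim of such reductions was to separate Valiant's classes \cite{Val}. In November 2026, Anthropic and OpenAI presented proofs that $\VP\ne\VNP$ (see the account in \cite{Raz26}). The resulting lower bounds for general circuits are at most quasi-polynomial, and exponential bounds remain open. This paper shows that the multiquadratic sum-of-squares problem leads to exponential bounds, and determines how the two kinds of lower bound trade off.

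Throughout, logarithms are to base $2$ and $\size(f)$ is the size of a smallest arithmetic circuit for $f$.

\subsection{Sums of squares and commutative circuits}

A polynomial in $d$ blocks of $n$ variables is \emph{$d$-multiquadratic} if it is homogeneous of degree $2$ in every block. We write $\SoS(f)$ for the least number of $d$-multilinear forms whose squares add up to $f$.

Hrube\v{s}, Wigderson and Yehudayoff \cite{HWY} proved that an explicit bound $\SoS(f)\ge n^{1+\eps}$ for $d=2$ gives exponential lower bounds for non-commutative circuits. Rossman and Zhu \cite{RZ} found a commutative counterpart. For unbounded $d=O(\log n/\log\log n)$, an explicit bound $\SoS(f)\ge n^{d-o(\log d)}$ gives a formula lower bound $n^{\Omega(\log d)}$ for a related polynomial. In this language, our main result is the following.

\begin{theorem}\label{thm:sos}
Let $\F$ be algebraically closed or finite, of characteristic $\ne2$. For every $\eps\in(0,1]$ there are $\delta>0$ and $n_0$ such that, for all $n\ge n_0$ and all $d$, every $d$-multiquadratic polynomial with $\SoS(f)\ge n^{\eps d}$ satisfies $\size(f)\ge n^{\delta d}$.
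\end{theorem}

\subsection{Partial transpose rank and the main theorem}

Index the rows and columns of an $n^d\times n^d$ matrix $M$ by $\vec i,\vec j\in[n]^d$, and put
\[
L:=d\log n .
\]
For $\kappa\subseteq[d]$, the \emph{partial transpose} $M^{\top_\kappa}$ is obtained by exchanging $i_v$ and $j_v$ for all $v\in\kappa$. Following \cite{RZ}, $\PT(M)$ is the minimum of $\sum_\kappa\rank(N_\kappa^{\top_\kappa})$ over all decompositions $M=\sum_\kappa N_\kappa$. It is at most $n^d$. The \emph{shifted polynomial} of $M$ is
\[
\wt Q_M:=\sum_{\vec i,\vec j}M_{\vec i,\vec j}\;X^{(0)}_{i_1}X^{(1)}_{j_1,i_2}\cdots X^{(d-1)}_{j_{d-1},i_d}X^{(d)}_{j_d}.
\]

\begin{theorem}[\cite{RZ}]\label{thm:RZ}
Every set-multilinear formula for $\wt Q_M$ has size at least $\PT(M)/n^{d-\log d+1}$.
\end{theorem}

This bound is trivial below PT-rank $n^{d-\log d}$ and never exceeds $n^{\log d}$. We weaken the hypothesis, strengthen the conclusion and remove the restriction on the model.

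\begin{theorem}[Main theorem]\label{thm:main}
For every $\eps\in(0,1]$ there are $\delta=2^{-O(1/\eps^2)}$ and $n_0$ such that the following holds over every field, for all $n\ge n_0$ and all $d\ge1$:
\[
\PT(M)\ge n^{\eps d}\quad\Longrightarrow\quad\size(\wt Q_M)\ge n^{\delta d}.
\]
\end{theorem}

The conclusion is best possible up to the value of $\delta$, since $\size(\wt Q_M)=O(dn^{2d})$ always. For nearly maximal PT-rank we also prove a bound with an explicit exponent, in the form of Theorem~\ref{thm:RZ}.

\begin{theorem}\label{thm:warm}
Over every field,
\[
\size(\wt Q_M)\ge\frac{\PT(M)}{2^d\,(2L)^{O(1)}\,n^{(\sqrt5/3)d+1}} .
\]
\end{theorem}

Here $\sqrt5/3<3/4$. So the hypothesis $\PT(M)=n^{d-o(\log d)}$ of \cite{RZ} gives circuit size at least $n^{d/4}$ for large $n$ and $d$.

Call a sequence of matrices \emph{explicit} if its entries are integers computable from $n$, $d$ and the indices in time $L^{O(1)}$. Our proof allows each index to be broken into digits, and this gives exponential bounds even when $d$ is constant.

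\begin{corollary}\label{cor:exp}
Fix a field and $\eps\in(0,1]$. There is $d_0=2^{O(1/\eps^2)}$ with the following property. Suppose that an explicit sequence of matrices satisfies one of the following for all large $n$:
\begin{enumerate}
\item[(a)] $d=d(n)\ge d_0$ and $\PT(M)\ge n^{\eps d}$;
\item[(b)] $d=2$ and $\PT(M)\ge n^{1+1/\sqrt2+\eps}$.
\end{enumerate}
Then some family of $N$-variate multilinear polynomials in $\VNP$ needs circuits of size $2^{\Omega(N)}$ for infinitely many $N$. In characteristic $\ne2$, the $N\times N$ permanent then needs circuits of size $2^{N^{\Omega(1)}}$ for infinitely many $N$.
\end{corollary}

Over the fields of Theorem~\ref{thm:sos}, the same conclusions follow from the same lower bounds on $\SoS(f)$ for explicit $f$, by inequality \eqref{eq:sos} below. Thus (b) is a commutative analogue of the theorem of \cite{HWY}, with threshold $1+1/\sqrt2<1.71$.

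\subsection{The optimal trade-off}

One would like the exact dependence of $\delta$ on $\eps$, including for $\eps=o(1)$. We determine it when the indices are paired without the shift. Let
\[
P_M:=\sum_{\vec i,\vec j}M_{\vec i,\vec j}\;X^{(1)}_{i_1,j_1}\cdots X^{(d)}_{i_d,j_d}.
\]
This polynomial is as explicit as $\wt Q_M$, so it serves equally well for lower bounds in $\VNP$.

\begin{theorem}\label{thm:trade}
Over every field, for all $n\ge2$, $d\ge1$ and $M\ne0$,
\[
\log\PT(M)=O\Big(\sqrt{L\cdot\log\size(P_M)}+d\Big).
\]
\end{theorem}

So PT-rank $n^{\eps d}$ gives $\size(P_M)\ge n^{\Omega(\eps^2d)}$ whenever $n^\eps$ exceeds an absolute constant. The matching examples are Kronecker products, written $\boxtimes$.

\begin{theorem}\label{thm:kron}
Let $n\to\infty$, let $k$ divide $d$, and suppose $k\sqrt{\log(2k)}=o(\log n)$. In characteristic zero, the largest PT-rank of a product $A_1\boxtimes\dots\boxtimes A_k$ of $n^{d/k}\times n^{d/k}$ matrices is
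\[
n^{(1+o(1))\,d/\sqrt k}.
\]
For $k=d$ this holds over every field, and $\PT(I_{n^d})=n^{(1+o(1))\sqrt d}$.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $\F$ have characteristic zero, let $d=O(\log n/\log\log n)$ with $n$ large, and let $n^3\le s\le n^{3d}$. The largest PT-rank of a matrix with $\size(P_M)\le s$ is $2^{\Theta(\sqrt{d\log n\log s})}$.
\end{corollary}

For $\wt Q_M$ itself we fall short of the exact trade-off. In characteristic zero, the best $\delta$ in Theorem~\ref{thm:main} lies between $2^{-O(1/\eps^2)}$ and $O(\eps^2)$; see \S\ref{sec:limits}. We also do not construct matrices that satisfy the hypotheses of Corollary~\ref{cor:exp}.

\subsection{Related work}

Raz \cite{Raz13} derived formula lower bounds from tensor rank. Chillara, Kumar, Saptharishi and Vinay \cite{CKSV} recast his proof in two steps: write the polynomial as a short sum of products, then bound the rank of one product. We follow that plan.

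The products are handled with an identity from the recent refutations of the Exponential Time Hypothesis, of a kind anticipated by Hrube\v{s}'s subquadratic sum-of-squares bound \cite{Hru}. We rely on the account by Gaspers \cite{Gas} of Anthropic's refutation. It splits two crossing equality tests into pieces of low rank and then recursively merges the rows or the columns of a grid. Gaspers obtains the exponent $\sqrt2$ for the splitting, using integer partitions, and a saving of $\sqrt{\log}$ in the exponent from the recursion. Trade-offs between the two cuts are studied in \cite{TwoCut}. Our Lemmas~\ref{la:cross} and~\ref{la:cube} are versions of these two steps, and the ideas behind them are not ours. We prove both in full. Our recursion tracks a Euclidean norm, which avoids any regrouping and keeps every cut a coordinate cut of a cube. This is what turns the cuts into partial transposes.

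The lower bound in Theorem~\ref{thm:kron} uses OpenAI's Euclidean pricing theorem, as stated in \cite{Raz26}. Placing wires between opposite unit vectors and pricing a low-rank cut through two auxiliary sites are known techniques \cite{Raz26,Eq}. According to \cite{Raz26}, Liu and Sra have used that theorem to prove lower bounds for biquadratic sums of squares, and we claim no novelty for the case $d=2$ of Theorem~\ref{thm:kron}. The new difficulty is the case $k<d$, where partial transposes cut through the factors. We overcome it by differentiating a generic decomposition, in the spirit of Terracini's lemma. For the identity matrix, \cite{RZ} had the upper bound $n^{O(d^{0.7})}$ in characteristic $\ne2$.

\subsection{Outline of the paper}

\S\ref{sec:prelim} fixes notation and \S\ref{sec:cross} proves the crossing lemma. \S\ref{sec:warm} proves Theorem~\ref{thm:warm} as a warm-up. \S\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:sos} and Corollary~\ref{cor:exp}. \S\ref{sec:trade} proves Theorem~\ref{thm:trade}, and \S\ref{sec:kron} proves the matching lower bounds.

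\section{Preliminaries}\label{sec:prelim}

The field $\F$ is arbitrary unless stated otherwise, and $n\ge2$. Implied constants in the lemmas and propositions are absolute.

\subsection{Tensors, cuts and wires}

A \emph{cut} of a tensor divides its indices into two sets. The \emph{rank across the cut} is the rank of the corresponding flattening. Moving an index with $q$ values to the other side multiplies this rank by at most $q$.

We regard $M$ as a tensor with indices $i_1,j_1,\dots,i_d,j_d$, and call $v\in[d]$ a \emph{position}. A cut is \emph{transversal} if it separates $i_v$ from $j_v$ for every $v$. The flattenings across transversal cuts are exactly the partial transposes. Hence PT-rank is subadditive and is at most the rank across any transversal cut. It does not increase when we restrict the values of the indices.

We often place the indices of a tensor at \emph{sites}. Each site carries the tensor product of the spaces of its indices, or $\F$ if it has none. We say that $T$ is a \emph{restriction} of $T'$ if it arises from $T'$ by one linear map at each site. A decomposition of $T'$ then yields one of $T$, and ranks do not increase across cuts that respect the sites.

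A \emph{wire of width $w\ge0$} is the identity matrix of order $\lfloor2^w\rfloor$, with its two indices placed at sites. Every matrix of rank at most $2^w$ is a restriction of such a wire. A product of wires between the same two sites is a restriction of one wire whose width is the sum of their widths.

\subsection{Sums of squares}

Let $Q_M:=\sum M_{\vec i,\vec j}\prod_vX^{(v)}_{i_v}X^{(v)}_{j_v}$. Every $d$-multiquadratic $f$ equals $Q_M$ for a matrix whose nonzero entries are the coefficients of $f$. If $M$ has rank one across a transversal cut, then $Q_M=gh=(\frac{g+h}2)^2-(\frac{g-h}2)^2$ with $g,h$ multilinear. In the fields of Theorem~\ref{thm:sos}, $-1$ is a sum of two squares, so
\begin{equation}\label{eq:sos}
\SoS(Q_M)\le3\,\PT(M).
\end{equation}

\subsection{Circuits}

Circuits have fan-in two, and their size is the number of gates, inputs included. When the variables are divided into blocks, the \emph{set-multilinear part} of a polynomial consists of the terms of degree exactly one in each block. We use the depth reduction of Valiant, Skyum, Berkowitz and Rackoff \cite{VSBR}, in the balanced form given by Tavenas \cite{Tav}.

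\begin{lemma}[\cite{VSBR,Tav}]\label{la:vsbr}
Let $f$ be homogeneous of degree $D$, with a circuit of size $s$. There are a number $S=(sD)^{O(1)}$ and a set $\mathcal G\ni f$ of homogeneous polynomials with the following property. Each member of degree $e\ge2$ is a linear combination of at most $S$ products. Each product has at most five factors, all in $\mathcal G$, whose degrees lie in $[1,e/2]$ and sum to $e$.
\end{lemma}

\section{Crossing two wires}\label{sec:cross}

\begin{lemma}\label{la:cross}
There is a constant $C_0$ such that the following holds. Let $G_1(x,x')$ and $G_2(y,y')$ be matrices of rank at most $2^a$ and $2^b$, where $a,b\ge0$. Put $w=\sqrt{a^2+b^2}$ and $\eta=C_0\log(2+w)$. Then $G_1\otimes G_2$ is a sum of at most $2^\eta$ pieces. Each piece has rank at most $2^\alpha$ across $(x,y'\mid x',y)$ and at most $2^\beta$ across $(x,y\mid x',y')$, for some $\alpha,\beta\ge0$ depending on the piece, with
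\[
\sqrt{(\alpha^2+\beta^2)/2}\le w+\eta .
\]
\end{lemma}

\begin{proof}
Let $p(j)$ be the number of partitions of $j$. We use the dual Cauchy identity \cite[Ch.~I]{Mac},
\begin{equation}\label{eq:cauchy}
\prod_{u\in U,\,u'\in U'}(1-zuu')=\sum_\lambda(-z)^{|\lambda|}\,m_\lambda(U)\,e_\lambda(U'),
\end{equation}
where $m_\lambda$ and $e_\lambda$ are the monomial and elementary symmetric polynomials.

Let $\mu,\nu\ge1$ be least with $p(\mu)\ge2^a$ and $p(\nu)\ge2^b$. Take sets $X,X'$ of $\mu$ variables each and sets $Y,Y'$ of $\nu$ variables each. For a series $h$ in two variables, write $h[X,Y]=\prod_{x\in X,y\in Y}h(x,y)$. Put
\[
c(x,y)=1-xy,\qquad h_z(x,y)=1+\frac{(1-z)xy}{(1-x)(1+y)},
\]
and consider the following series, which is modelled on the four-point function of a free boson:
\[
F_z(X,X',Y,Y')=c[X,X']\;c[Y,Y']\;h_z[X',Y]\;h_z[X/z,Y'/z]\;h_{1/z}[X,zY]\;h_{1/z}[zX',Y'].
\]
Its coefficients lie in $\Z[z,z^{-1}]$. Write its component of multidegree $(\mu,\mu,\nu,\nu)$ as $\sum_{\theta\in\Z}z^\theta T_\theta$. We view each $T_\theta$ as a tensor over $\F$ whose four indices are monomials in $X$, $X'$, $Y$ and $Y'$.

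\emph{The sum of the pieces.} Since $h_1=1$, setting $z=1$ and using \eqref{eq:cauchy} gives
\[
\sum_\theta T_\theta=\pm\sum_{|\lambda|=\mu}m_\lambda(X)e_\lambda(X')\cdot\sum_{|\lambda|=\nu}m_\lambda(Y)e_\lambda(Y').
\]
Each of the four families is linearly independent over every field. So this is a tensor product of matrices of ranks $p(\mu)$ and $p(\nu)$, and $G_1\otimes G_2$ is a restriction of it. It suffices to bound the number and the ranks of the nonzero $T_\theta$.

\emph{The first cut.} We have
\[
F_z(zX,X',Y,zY')=h_z[X,Y']\,h_z[X',Y]\cdot c[zX,X']\,c[Y,zY']\,h_{1/z}[zX,zY]\,h_{1/z}[zX',zY'].
\]
With $\hat y=(1+y)/(1+zy)$, direct calculation gives
\[
h_{1/z}(zx,zy)=\frac{1-zx\hat y}{1-zx},\qquad
1-zyy'=\frac{(1+zy)(1+zy')}{1-z}\,(1-z\hat y\hat y').
\]
Hence, in $\Z[[z,X,X',Y,Y']]$,
\[
F_z(zX,X',Y,zY')=\Phi(z,X,Y')\,\Psi(z,X',Y)\prod_{u\in X\cup\hat Y',\ u'\in X'\cup\hat Y}(1-zuu')
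\]
for some power series $\Phi,\Psi$. By \eqref{eq:cauchy}, this has the form $\sum_\lambda z^{|\lambda|}\Phi_\lambda(z,X,Y')\Psi_\lambda(z,X',Y)$, with no negative powers of $z$. In multidegree $(\mu,\mu,\nu,\nu)$, the coefficient of $z^j$ is $T_\theta$, where $j=\mu+\nu+\theta$. So $T_\theta=0$ if $j<0$. Otherwise its rank across $(X,Y'\mid X',Y)$ is at most
\[
\sum_{i\le j}(j-i+1)\,p(i)\le(j+1)^2p(j).
\]

\emph{The second cut.} By inspection, $F_z(X,X',Y,Y')=F_{1/z}(X',X,zY,Y'/z)$. Therefore $T_\theta$ is $T_{-\theta}$ with $X$ and $X'$ exchanged. Put $j'=\mu+\nu-\theta$. Then $T_\theta=0$ if $j'<0$, and otherwise its rank across $(X,Y\mid X',Y')$ is at most $(j'+1)^2p(j')$.

\emph{Estimates.} By Hardy and Ramanujan \cite{HR}, $\log p(j)=\gamma\sqrt j+O(\log(2+j))$ for a constant $\gamma>0$. The minimality of $\mu$ and $\nu$ gives $\gamma\sqrt{\mu+\nu}\le w+O(\log(2+w))$. There are at most $2(\mu+\nu)+1=O(1+w^2)$ pieces. For each we may take $\alpha=\gamma\sqrt j+O(\log(2+w))$ and $\beta=\gamma\sqrt{j'}+O(\log(2+w))$. Since $(j+j')/2=\mu+\nu$, the lemma follows from the triangle inequality in $\R^2$.
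\end{proof}

\section{Circuit lower bounds from nearly maximal PT-rank}\label{sec:warm}

As a warm-up, we apply the crossing lemma once to a product of two factors.

\begin{lemma}\label{la:two}
Suppose $M=A\otimes B$, where $A$ has $2a$ of the $2d$ indices and $B$ has the other $2b$. (Here $a,b$ may be half-integers.) Then $\PT(M)\le(2L)^{O(1)}\,n^{\sqrt{a^2+b^2}}$.
\end{lemma}

\begin{proof}
Suppose that $r$ positions have both indices in $A$, that $t$ positions have both in $B$, and that $u$ positions are split. Then $r=a-u/2$ and $t=b-u/2$. Let $x'$ consist of the indices $j_v$ of the $r$ positions inside $A$, and let $x$ consist of the other indices of $A$. Define $y'$ and $y$ in the same way for $B$. Then $A(x,x')$ and $B(y,y')$ have ranks at most $n^r$ and $n^t$. The cut $(x,y'\mid x',y)$ is transversal. The cut $(x,y\mid x',y')$ becomes transversal after $u$ indices are moved.

Put $R=\sqrt{a^2+b^2}$. If $u\ge R$, then $\PT(M)\le n^{r+t}=n^{a+b-u}\le n^R$. If $u<R$, apply Lemma~\ref{la:cross} and note that
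\[
2(r^2+t^2)=2R^2-2(a+b)u+u^2\le R^2+(R-u)^2 .
\]
Every piece thus satisfies $\|(\alpha,\beta)\|\le\|(R,R-u)\|\log n+\sqrt2\,\eta$. Consequently $\alpha\le R\log n+2\eta$ or $\beta\le(R-u)\log n+2\eta$. In both cases the piece has PT-rank at most $2^{2\eta}n^R$. There are at most $2^\eta=(2L)^{O(1)}$ pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
Let $D=d+1$ and $s=\size(\wt Q_M)$, and take a homogeneous circuit of size $O(D^2s)$. A gate of degree above $2D/3$ is a sum of gates of the same degree, or a product with a factor of degree above $D/3$. By induction, it lies in the ideal generated by the gates of degree in $[D/3,2D/3]$. So $\wt Q_M$ is a sum of $O(D^2s)$ products of two homogeneous polynomials of degree at most $2D/3$.

Taking set-multilinear parts writes $M$ as a sum of $O(2^DD^2s)$ tensors $A\otimes B$. Each block of variables accounts for at most two indices, so $a,b\le2(d+1)/3$. Together with $a+b=d$, this gives $\sqrt{a^2+b^2}\le\sqrt5\,d/3+1$. Now apply Lemma~\ref{la:two}.
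\end{proof}

\section{Circuit lower bounds from PT-rank $n^{\eps d}$}\label{sec:main}

We now treat products of many small factors. The sites will be the vertices of a cube, with $i_v$ and $j_v$ at opposite vertices. Every coordinate cut of the cube is then transversal.

\subsection{Wires on a cube}

Let $w$ assign a width $w_e\ge0$ to each unordered pair $e$ of distinct points of $\{0,1\}^m$. Let $G(w)$ be the tensor product of these wires, and put $\|w\|^2=\sum_ew_e^2$. The \emph{$c$-th coordinate cut} divides the sites according to their $c$-th coordinate.

\begin{lemma}\label{la:cube}
If $m$ is a power of two, then $G(w)=T_1+\dots+T_m$, where the logarithm of the rank of $T_c$ across the $c$-th coordinate cut is at most
\[
\frac{2^m}{\sqrt{2m}}\,\|w\|+O\big(4^m\log(2+\|w\|)\big).
\]
\end{lemma}

\begin{proof}
Define $\Gamma_1=1$ and $\Gamma_m=\Gamma_{m/2}\sqrt{g(g+1)/2}$, where $g=2^{m/2}$. Then
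\[
\Gamma_m^2=\frac{4^{m-1}}m\prod_{0\le i<\log m}\big(1+2^{-2^i}\big)\le\frac{4^m}{2m}.
\]
We prove the bound $\Gamma_m\|w\|+E_m\log(2+\|w\|)$ by induction, for suitable $E_m$. For $m=1$ there is a single wire, and $E_1=0$.

For $m\ge2$, view the cube as a $g\times g$ grid. The first $m/2$ coordinates name the row and the others name the column. Each wire is horizontal, vertical, or a diagonal of exactly one rectangle. Put $\eta=C_0\log(2+\|w\|)$. Apply Lemma~\ref{la:cross} to the two diagonals of every rectangle, and expand. There are at most $4^m$ rectangles, so we obtain at most $2^{4^m\eta}$ terms.

Fix a term. Its piece at a rectangle $R$ has rank at most $2^{\alpha_R}$ between the two rows of $R$ and at most $2^{\beta_R}$ between the two columns. Let $\vec\alpha$ list all the $\alpha_R$ and the widths of the vertical wires. Let $\vec\beta$ list all the $\beta_R$ and the widths of the horizontal wires. Lemma~\ref{la:cross} and the triangle inequality give
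\[
\sqrt{\big(\|\vec\alpha\|^2+\|\vec\beta\|^2\big)/2}\le\|w\|+2^m\eta .
\]
By symmetry, assume $\|\vec\alpha\|\le\|w\|+2^m\eta$.

Regard each row as one site. The term is then a restriction of $G(w')$ on $\{0,1\}^{m/2}$, where the width between two rows is the sum of the $\binom g2+g$ entries of $\vec\alpha$ that belong to those two rows. By Cauchy--Schwarz,
\[
\|w'\|\le\sqrt{g(g+1)/2}\;\big(\|w\|+2^m\eta\big).
\]
In particular, $\log(2+\|w'\|)=O(m\log(2+\|w\|))$. Apply the induction hypothesis to $G(w')$. Its coordinate cuts are also coordinate cuts of the original cube.

Finally, sum over all terms and collect the summands by their cut. The logarithm of each rank is at most
\[
\Gamma_m\big(\|w\|+2^m\eta\big)+E_{m/2}\cdot O\big(m\log(2+\|w\|)\big)+4^m\eta .
\]
So we may take $E_m=O(m)E_{m/2}+O(4^m)$, which gives $E_m=O(4^m)$.
\end{proof}

\subsection{Products of small factors have low PT-rank}

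\begin{definition}
Fix an integer $2\le q\le n$ and let $b=\lceil\log_qn\rceil$. Pad $M$ with zeros so that each index has $q^b$ values, and write each index as $b$ digits in base $q$. This makes $M$ a tensor with $D=2db$ digits. Put $W=D\log q$, and note that $D\le W\le4L$.

Let $B_{M,q}$ be the set-multilinear polynomial with this coefficient tensor. It has one block of $q$ variables for each digit. A tensor on these digits is \emph{$k$-fine} if it is a tensor product of factors with at most $D/k$ digits each.
\end{definition}

The next lemma is the usual reduction to depth four \cite{AV,Tav}.

\begin{lemma}\label{la:fine}
Let $F$ be homogeneous of degree $D$, with set-multilinear part $B_{M,q}$ and a circuit of size $s$. For every integer $2\le k\le D$, the tensor $M$ is a sum of at most $(sD)^{O(k^2)}(5k^2)^D$ tensors that are $k$-fine.
\end{lemma}

\begin{proof}
Starting from $F$, use Lemma~\ref{la:vsbr} to expand, in rounds, every factor of degree above $D/k$. Each round expands fewer than $k$ factors of a product. Expansion at least halves the degree, so there are at most $\lceil\log k\rceil\le k$ rounds. We obtain at most $S^{k^2}$ products, each with at most $5k^2$ homogeneous factors of degree at most $D/k$. The set-multilinear part of one product is a sum over the assignments of the $D$ blocks to its factors. Each assignment contributes a $k$-fine tensor.
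\end{proof}

\begin{lemma}\label{la:product}
Let $m$ be a power of two and let $d\ge4^m$. If $M$ is $4^m$-fine, then
\[
\log\PT(M)\le\sqrt{3/m}\;W+O\big(4^m\log(2+W)\big).
\]
\end{lemma}

\begin{proof}
Choose independent uniform points of $\{0,1\}^m$, one for each factor and one for each position. If $x$ is the point chosen for position $v$, place $i_v$ at $x$ and $j_v$ at the opposite vertex.

Each digit now has a \emph{source}, the point of its factor, and a \emph{target}, the site of its index. Join the source to the target by a wire of width $\log q$ whenever they differ. Contracting each factor with the wires at its point produces $M$. Thus $M$ is a restriction of $G(w)$, where
\[
w_{\{a,x\}}=\big(Y(a,x)+Y(x,a)\big)\log q
\]
and $Y(a,x)$ is the number of digits with source $a$ and target $x$.

The sum $\sum_{a,x}Y(a,x)^2$ counts the ordered pairs of digits with the same source and the same target. At most $D^24^{-m}$ pairs share a factor, and $D^2/d\le D^24^{-m}$ pairs share a position. Every other pair is counted with probability $4^{-m}$. So for some choice of points the sum is at most $3D^24^{-m}$. For this choice, $\|w\|\le\sqrt6\,2^{-m}W$. Now apply Lemma~\ref{la:cube}, and recall that all $m$ coordinate cuts are transversal.
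\end{proof}

\begin{proposition}\label{prop:key}
There is a constant $C_1\ge1$ such that the following holds. Let $m$ be a power of two, $d\ge4^m$ and $2^{m^2}\le q\le n$. If $F$ is homogeneous of degree $D$ with set-multilinear part $B_{M,q}$, then
\[
\log\PT(M)\le C_1\Big(\frac L{\sqrt m}+16^m\log\big(L\cdot\size(F)\big)\Big).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{la:fine} with $k=4^m$, and then Lemma~\ref{la:product} to each summand. We have $D\log(5k^2)\le7mD\le7W/m$, because $\log q\ge m^2$. The bound follows from $D\le W\le4L$.
\end{proof}

\subsection{Proof of the main theorem}

Given $\eps\in(0,1]$, let $m$ be the least power of two with $C_1/\sqrt m\le\eps/2$. Then $m=O(1/\eps^2)$.

\begin{proposition}\label{prop:general}
Let $n\ge2^{m^2}$ and $\PT(M)\ge n^{\eps d}$. Every homogeneous polynomial $F$ of degree $2d$ with set-multilinear part $B_{M,n}$ has $\size(F)\ge n^{\delta d}$, where $\delta=2^{-O(1/\eps^2)}$.
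\end{proposition}

\begin{proof}
Let $s=\size(F)$. At most $s$ variables occur in $F$. So $s\ge2d$, and $M$ has at most $s^d$ nonzero rows. Hence $n^{\eps d}\le\PT(M)\le s^d$, that is, $s\ge n^\eps$. This settles the case $d<4^m$, with $\delta=\eps4^{-m}$.

For $d\ge4^m$, note that $L\le s^2/\eps$. Proposition~\ref{prop:key} with $q=n$ gives
\[
\eps L/2\le C_116^m\log(Ls)\le C_116^m\big(3+\log(1/\eps)\big)\log s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing each variable of $\wt Q_M$ by a product of at most two variables gives $B_{M,n}$. So $\size(B_{M,n})\le3\,\size(\wt Q_M)\le\size(\wt Q_M)^3$. Apply Proposition~\ref{prop:general} and divide $\delta$ by $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
Write $f=Q_M$. Let $F=f(Y+Z)$, where $Y$ and $Z$ are two copies of the variables. The set-multilinear part of $F$ is $B_{M',n}$, where $M'=\sum_\kappa M^{\top_\kappa}$. Since $f=Q_{2^{-d}M'}$, inequality \eqref{eq:sos} gives $\PT(M')\ge n^{\eps d}/3\ge n^{\eps d/2}$ for large $n$. Now use Proposition~\ref{prop:general} with $\eps/2$, and $\size(F)\le3\,\size(f)\le\size(f)^3$.
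\end{proof}

\subsection{Exponential lower bounds from constant degree}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
For constant $q$, the polynomial $B_{M,q}$ has $N=\Theta(L)$ variables. Keep one such polynomial for each $N$ that occurs. This family is in $\VNP$ by Valiant's criterion, and the permanent is $\VNP$-complete in characteristic $\ne2$ \cite{Val}. So it suffices to find a constant $q$ for which $s:=\size(B_{M,q})$ is $2^{\Omega(L)}$.

(a) Take $m$ as above, $d_0=4^m$ and $q=2^{m^2}$. Proposition~\ref{prop:key} gives $\eps L/2\le C_116^m\log(Ls)$, as required.

(b) Here $D=4b$. Consider a $k$-fine tensor. Place $i_1,j_1,i_2,j_2$ at the points $00,11,01,10$, and choose a uniform point for each factor. In the notation of Lemma~\ref{la:product}, each of the $16$ numbers $Y(a,x)$ has mean $b/4$ and variance at most $4b^2/k$. So for some choice of points, all of them are at most $b/4+8b/\sqrt k$. The tensor is therefore a restriction of six wires, the sides and diagonals of a square, each of width
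\[
w=\big(\tfrac12+16/\sqrt k\big)\,b\log q .
\]
Apply Lemma~\ref{la:cross} to the diagonals. Each piece has $\min(\alpha,\beta)\le\sqrt2\,w+\eta$, and each coordinate cut meets two sides. Hence the logarithm of the PT-rank is at most $(2+\sqrt2)w+2\eta$. By Lemma~\ref{la:fine},
\[
\log\PT(M)\le\Big(1+\frac1{\sqrt2}+O\Big(\frac1{\sqrt k}+\frac{\log k}{\log q}\Big)\Big)\log(nq)+O\big(k^2\log(Ls)\big).
\]
Choose $k$, and then $q$, so that the first $O$-term is at most $\eps/2$. The hypothesis then forces $\log s=\Omega(\log n)$.
\end{proof}

\section{The trade-off for the unshifted polynomial}\label{sec:trade}

In $P_M$, the indices $i_v$ and $j_v$ belong to the same variable. Products in a circuit therefore become Kronecker products of matrices, and we can apply the crossing lemma at every level of the circuit. It is convenient to replace the sum in the definition of PT-rank by a maximum.

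\begin{definition}
Let $\rho(M)$ be the least $\rho\ge0$ for which there is a decomposition $M=\sum_{\kappa\subseteq[d]}N_\kappa$ with $\rank(N_\kappa^{\top_\kappa})\le2^\rho$ for all $\kappa$.
\end{definition}

Clearly $\rho(M)\le L$ and $\PT(M)\le2^{\rho(M)+d}$. Also $\rho(M_1+\dots+M_J)\le\max_l\rho(M_l)+\log J$.

\begin{lemma}\label{la:pyth}
Let $M=M_1\boxtimes M_2$, where $M_1$ and $M_2$ occupy complementary sets of positions. Then
\[
\rho(M)\le\sqrt{\rho(M_1)^2+\rho(M_2)^2}+O(\log(2+L)).
\]
\end{lemma}

\begin{proof}
Let $w$ be the square root above, so $w\le L$. Multiply out optimal decompositions of $M_1$ and $M_2$, and apply Lemma~\ref{la:cross} to the term indexed by $(\kappa_1,\kappa_2)$. The two cuts of that lemma are the transversal cuts given by $\kappa_1\cup\kappa_2$ and $\kappa_1\cup\overline{\kappa_2}$, where the complement is taken within the positions of $M_2$. Assign each piece to one of these cuts across which its rank is at most $2^{w+\eta}$. Each $\kappa\subseteq[d]$ receives pieces from at most two terms. So $\rho(M)\le w+2\eta+1$.
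\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Let $s=\size(P_M)$, so that $d\le s$. We may assume $s\ge2$. Each index takes at most $s$ values on the support of $M$. After deleting unused values, we may therefore also assume $n\le s$. Put $\ell=\log s$. Then $\log(2+L)=O(\ell)$.

Take $\mathcal G$ and $S=s^{O(1)}$ from Lemma~\ref{la:vsbr}. Let $g\in\mathcal G$ have degree $e\ge1$, and let $U$ be a set of $e$ positions. The coefficients of the monomials of $g$ that have one variable from each block in $U$ form an $n^e\times n^e$ matrix $g_U$. Let $u(e)$ be the maximum of $\rho(g_U)/\sqrt e$ over all such $g$ and $U$, or $0$ if there are none.

For $e\ge2$, the matrix $g_U$ is a linear combination of at most $5^eS$ Kronecker products. Each has at most five factors of the same kind, on $e_1,e_2,\ldots\le e/2$ positions, where $\sum e_t=e$. By at most four applications of Lemma~\ref{la:pyth}, the value of $\rho$ on such a product is at most $\sqrt{\sum_te_tu(e_t)^2}+O(\ell)$. Therefore
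\begin{equation}\label{eq:rec}
u(e)\le\max_{1\le e'\le e/2}u(e')+O\big(\ell/\sqrt e+\sqrt e\big).
\end{equation}

Put $e_0=\ell/\log n\ge1$. For $e\le e_0$, the trivial bound gives $u(e)\le\sqrt e\log n\le\sqrt{\ell\log n}$. Iterate \eqref{eq:rec} from $e=d$ until the degree is at most $e_0$. The degree at least halves at each step, so both error terms are bounded by geometric series:
\[
u(d)\le\sqrt{\ell\log n}+O\big(\ell/\sqrt{e_0}+\sqrt d\big)=O\big(\sqrt{\ell\log n}+\sqrt d\big).
\]
Hence $\log\PT(M)\le\sqrt d\,u(d)+d=O(\sqrt{L\ell}+d)$.
\end{proof}

\section{Kronecker products and optimality}\label{sec:kron}

\subsection{Euclidean prices}

Only this section uses the following theorem.

\begin{theorem}[OpenAI; see {\cite[Definition~4.6 and Theorem~2]{Raz26}}]\label{thm:price}
For every field and every $k$, there is a function $H$ on tensors with sites in $\R^k$, taking values in $\R_{\ge0}\cup\{-\infty\}$, with the following properties.
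\begin{enumerate}
\item[(i)] $H$ is additive under tensor products and does not increase under restriction.
\item[(ii)] An identity matrix of order $r$ with indices at $y$ and $y'$ has $H=\|y-y'\|\log r$.
\item[(iii)] If $T_1,\dots,T_J$ have the same format and placement, with set of sites $Z$, then
\[
H\Big(\sum_lT_l\Big)\le\max_lH(T_l)+\omega(Z)\log J .
\]
Here $\omega(Z)=\sqrt{2\pi}\;\mathbb E\max_{y\in Z}\langle g,y\rangle$ for a standard Gaussian vector $g$.
\end{enumerate}
\end{theorem}

Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\R^k$. The usual bound on the maximum of Gaussians gives $\omega(\{\pm\mathbf e_1,\dots,\pm\mathbf e_k\})\le\omega_k:=\sqrt{4\pi\ln(2k)}$.

\begin{lemma}\label{la:force}
Let the $l$-th index of a tensor $T$ have $2^{w_l}$ values and site $y_l\in\{\pm\mathbf e_1,\dots,\pm\mathbf e_k\}$. Suppose that $\sum_lw_ly_l=0$ and $H(T)=W:=\sum_lw_l>0$. Suppose also that $T$ is a sum of $J$ tensors, each of rank at most $r$ across some cut $(I,\bar I)$ with $\|\sum_{l\in I}w_ly_l\|=\Phi$. Then
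\[
\log r\ge\Phi-\sqrt{\tfrac12\,\omega_kW\log J}.
\]
\end{lemma}

\begin{proof}
We may assume $\Delta:=\Phi-\log r>0$. Fix a summand and its cut. Let $p$ be the vector of length $\lambda=2\Delta/W$ in the direction of $\sum_{l\in I}w_ly_l$. Take a wire of width $\log r$ between $p$ and $-p$. For each $l$, take a wire of width $w_l$ from $y_l$ to $p$ if $l\in I$, and from $y_l$ to $-p$ otherwise. The summand is a restriction of the product of these wires: apply the two halves of a rank factorization at $p$ and $-p$.

For a unit vector $y$ we have $\|y-p\|\le\frac12(1+\|y-p\|^2)=1-\langle y,p\rangle+\lambda^2/2$. So the value of $H$ on the summand is at most
\[
2\lambda\log r+W-2\lambda\Phi+W\lambda^2/2=W-2\Delta^2/W .
\]
Property (iii) now gives $2\Delta^2/W\le\omega_k\log J$.
\end{proof}

\subsection{The PT-rank of Kronecker products}

\begin{proof}[Proof of Theorem~\ref{thm:kron}]
Put $N=n^{d/k}$ and $w=\log N=L/k$. The hypothesis on $k$ implies
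\begin{equation}\label{eq:small}
\sqrt{\omega_kLd}=o\big(L/\sqrt k\big).
\end{equation}

\emph{Upper bound.} Treat each $A_t$ as a single position with $N$ values. This only reduces the set of transversal cuts. Let $u(e)$ be the maximum of $\rho/\sqrt e$ over products of $e$ such matrices. Then $u(1)\le w$, and Lemma~\ref{la:pyth} gives
\[
u(e)\le\max\{u(\lfloor e/2\rfloor),u(\lceil e/2\rceil)\}+O\big(\log(2+ew)/\sqrt e\big).
\]
Since $\lceil e/2\rceil\le2e/3$ for $e\ge2$, the errors sum to $O(\log(2+w))$. So the logarithm of the PT-rank is at most $\sqrt k\,u(k)+k=(1+o(1))L/\sqrt k$.

\emph{The identity matrix.} Let $k=d$. Place $i_v$ at $\mathbf e_v$ and $j_v$ at $-\mathbf e_v$. Then $H(I_{n^d})=2L=W$, and every transversal cut has $\Phi=\sqrt d\log n$. Lemma~\ref{la:force} with $J=2^d$ gives
\[
\log\PT(I_{n^d})\ge\sqrt d\log n-\sqrt{\omega_dLd}.
\]
By \eqref{eq:small}, this proves the last assertion of the theorem.

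\emph{A generic decomposition.} Now let $\F$ have characteristic zero, and let $r$ be the largest PT-rank of such a product. For every choice of $A_1,\dots,A_k$ over $\F$, the equation
\begin{equation}\label{eq:generic}
A_1\boxtimes\dots\boxtimes A_k=\sum_{\kappa\subseteq[d]}\ \sum_{l=1}^rf_{\kappa,l}\otimes g_{\kappa,l}
\end{equation}
has a solution, where $f_{\kappa,l}$ and $g_{\kappa,l}$ are tensors on the two sides of the transversal cut given by $\kappa$.

Let the entries of the $A_t$ be independent indeterminates $\mathbf a$, and let $\mathbb K$ be the algebraic closure of $\F(\mathbf a)$. Then \eqref{eq:generic} has a solution over $\mathbb K$. Indeed, suppose not. By the Nullstellensatz, after clearing denominators, the ideal generated by these equations would contain a nonzero polynomial in $\mathbf a$ alone. That polynomial would vanish at every point over $\F$, which is impossible because $\F$ is infinite.

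\emph{Differentiating.} For $\xi\in[N]^2$, let $\partial_{t,\xi}$ be the derivative with respect to the entry $\xi$ of $A_t$. It extends to a derivation of $\mathbb K$, since the characteristic is zero. For $U\subseteq[k]$, let $\partial_U$ be the composition of the $\partial_{t,\xi_t}$ for $t\in U$, in increasing order of $t$. Apply $\partial_{[k]}$ to each entry of \eqref{eq:generic}. The Leibniz rule gives
\[
T:=\prod_{t=1}^k\mathbf 1\big[\xi_t=(\vec i^{\,(t)},\vec j^{\,(t)})\big]
=\sum_{\kappa\subseteq[d]}\ \sum_{U\subseteq[k]}\ \sum_{l=1}^r\partial_Uf_{\kappa,l}\otimes\partial_{[k]\setminus U}\,g_{\kappa,l},
\]
where $\vec i^{\,(t)},\vec j^{\,(t)}$ are the indices of $A_t$. Regard $\xi_1,\dots,\xi_k$ as additional indices. For fixed $(\kappa,U)$, the inner sum has rank at most $r$ across a cut $(I,\bar I)$. The set $I$ consists of one index from each position and the indices $\xi_t$ with $t\in U$. In particular, no $\xi_t$ is split.

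Place $\xi_t$ at $\mathbf e_t$ and all indices of $A_t$ at $-\mathbf e_t$. Then $T$ is a product of $k$ wires of width $2w$ and length $2$, so $H(T)=4L=W$. For every $(\kappa,U)$,
\[
\sum_{l\in I}w_ly_l=2w\sum_{t\in U}\mathbf e_t-w\sum_{t=1}^k\mathbf e_t ,
\]
which has norm $w\sqrt k=L/\sqrt k$. Apply Lemma~\ref{la:force} over $\mathbb K$, with $J=2^{d+k}\le4^d$. It gives $\log r\ge L/\sqrt k-2\sqrt{\omega_kLd}$, and \eqref{eq:small} completes the proof.
\end{proof}

\subsection{Limits of the reductions}\label{sec:limits}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bound is Theorem~\ref{thm:trade}, since $d\le\sqrt{L\log s}$ in this range.

For the lower bound, put $c=\lfloor\log s/(3\log n)\rfloor\in[1,d]$ and $k=\lfloor d/c\rfloor$. Then $k\sqrt{\log(2k)}=o(\log n)$. Take the product given by Theorem~\ref{thm:kron} on $ck$ positions. At each remaining position, add a Kronecker factor with a single nonzero entry. For the resulting matrix, $P_M$ is a monomial times $P_{A_1}\cdots P_{A_k}$. It has a set-multilinear formula of size $O(dn^{2c})\le s$, while
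\[
\log\PT(M)\ge(1-o(1))\,c\sqrt k\log n=\Omega\big(\sqrt{L\log s}\big).\qedhere
\]
\end{proof}

Thus Theorem~\ref{thm:trade} is optimal even for set-multilinear formulas.

The same matrices limit what can hold for $\wt Q_M$. Let $M=A_1\boxtimes\dots\boxtimes A_k$ and $c=d/k$. Then $\wt Q_M$ is the matrix product $X^{(0)}R_1X^{(c)}R_2\cdots R_kX^{(d)}$. Here $R_t$ is the $n\times n$ matrix of polynomials obtained by contracting $A_t$ with the $c-1$ blocks of variables inside it. Its entries have at most $n^{2c}$ monomials in total. Hence $\size(\wt Q_M)=O(dn^{2d/k})$.

In characteristic zero, Theorem~\ref{thm:kron} now has two consequences. Taking $k=16$ shows that the constant $\sqrt5/3$ in Theorem~\ref{thm:warm} cannot be replaced by any constant below $1/8$. Taking any positive integer $k<1/\eps^2$ shows that Theorem~\ref{thm:main} fails for $\delta>2/k$. Whether that theorem holds with $\delta=\Omega(\eps^2)$, as it does for $P_M$, remains open.

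\end{document}
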